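# A short proof in RCA₀ that 2-randomness is infinitely-often incompressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nies and Shafer showed that $\mathsf{RCA}_0$ proves the equivalence of 2-randomness and infinitely-often incompressibility for plain Kolmogorov complexity. We give a short, self-contained proof. The hard direction comes from one explicit recursion on finite tables of rationals and makes no use of the halting problem. One further argument shows that the equivalence is already provable in $\mathsf{RCA}_0^*$, without $\Sigma^0_1$ induction.

## 1. Introduction

We give a new proof of the following theorem.

**Theorem 1** (Nies and Shafer [7, Corollary 4.10]). *$\mathsf{RCA}_0$ proves that, for all sets $X$ and $Z$,*
$$X\text{ is 2-random relative to }Z\iff \exists b\ \exists^\infty n\ \ C^Z(X{\upharpoonright}n)\ge n-b .$$
*In particular, the corresponding set-existence principles $2\text{-}\mathsf{MLR}$ and $C\text{-}\mathsf{INC}$ are equivalent over $\mathsf{RCA}_0$.*

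### Previous proofs

The classical equivalence is due to Nies, Stephan and Terwijn [8]. The hard direction, from left to right, was proved independently by Miller [6]. The first of these proofs uses the low basis theorem, and the second uses prefix-free complexity relative to $\emptyset'$.

Bienvenu, Muchnik, Shen and Vereshchagin [3] conjectured a covering theorem that implies the hard direction, and Conidis [5] proved it:

> If $q<p$ are rationals and $U_0,U_1,\dots$ are uniformly effectively open sets of measure at most $q$, then one can uniformly find a $\emptyset'$-effectively open set of measure at most $p$ that contains $\liminf_n U_n$.

The simplest earlier proof that I know is due to Bauwens [2, §1]; see also [4]. It builds the cover from blocks $U_{k_j+1}\cap\dots\cap U_{k_{j+1}}$. Each cut point is found by a search that queries $\emptyset'$ and depends on all the earlier cut points.

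That argument is short, but $\mathsf{RCA}_0$ does not support recursion relative to $\emptyset'$ in general. Nies and Shafer take several pages to adapt it [7, Lemmas 4.5 and 4.6, Claims 4.7 and 4.8]. They prove an inclusion–exclusion lemma for open sets, construct arbitrarily long sequences of cut points, attach witnesses of minimality, prove existence and uniqueness of the resulting "good" sequences, and code these by trees. They also outline, without carrying it out, a route through a formalized low basis theorem. I know of no other proof of Theorem 1.

### What is new

1. **A simpler proof of Theorem 1.** Recursion (1) below replaces both Bauwens's construction and the work of formalizing it. It involves no jump, basis theorem, cut points or revised guesses. Its verification consists of integrating one formula and then splitting the same formula into three parts. The whole argument is about as long as Bauwens's unformalized one, and it is already a proof in $\mathsf{RCA}_0$.

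2. **A weaker base theory.** Theorem 1 holds with $\mathsf{RCA}_0^*$ in place of $\mathsf{RCA}_0$ (Theorem 3). To my knowledge this is new.

Sections 3 and 4 contain the entire proof of Theorem 1.

### Credit for ideas

I adapt a device from Bauwens's treatment of *prefix-free* complexity [2, §2.2]: cut a function at a threshold chosen by measure, and bound the thresholds by an integral. There the added functions are given in advance and have finite total integral, and the application relies on the universal semimeasure. The new step here is feedback: the weight given to $U_n$ is defined from the $n$th threshold itself.

The language of "rent" comes from Young's caching algorithm [11]. The easy direction of Theorem 1 is the counting argument of [3] and [7], slightly streamlined.

## 2. Definitions

We use the definitions of [7], which follow [1]. From $\mathsf{RCA}_0$ we need $\Delta^0_1$ comprehension, primitive recursion, $\Sigma^0_1$ induction and $\Sigma^0_1$ bounding; see [9]. "Almost all" means "all sufficiently large".

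**Finite measure.** A subset of $\{0,1\}^s$ is identified with the clopen set it generates. A function on $\{0,1\}^s$ is applied to longer strings and to infinite sequences by reading their first $s$ bits. For $A\subseteq\{0,1\}^s$ and $g:\{0,1\}^s\to\mathbb Q$, put
$$\mu(A)=2^{-s}|A|,\qquad \int g=2^{-s}\sum_{|\sigma|=s}g(\sigma).$$
Every measure and integral in the proof of Theorem 1 is a finite average of this kind.

**2-randomness.** Write $T^n$ for the set of strings of length $n$ in a binary tree $T$. A *$\Sigma^{0,Z}_2$-test* is a family $(T_{b,i})_{b,i\in\mathbb N}\le_T Z$ of binary trees such that
$$\forall b\ \forall i\ \exists n\quad \mu\Big(\bigcup_{j\le i}T^n_{b,j}\Big)\le 2^{-b}.$$
It *captures* $X$ if for every $b$ there is an $i$ such that $X$ is a path through $T_{b,i}$. The set $X$ is *2-random relative to $Z$* if no such test captures it.

**Complexity.** $C^Z(\sigma)$ is the least length of a description of $\sigma$ for the standard optimal plain machine with oracle $Z$. Optimality means that for every oracle machine $M$ there is a constant $c$ such that $M^Z(\tau)=\sigma$ implies $C^Z(\sigma)\le|\tau|+c$.

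Call $X$ *eventually $C^Z$-compressible* if, for every $b$, we have $C^Z(X{\upharpoonright}n)<n-b$ for almost all $n$. This is the negation of the right-hand side of Theorem 1.

## 3. The covering lemma

**Lemma 2** ($\mathsf{RCA}_0$). *Let $0\le q<p$ be rationals. Let $U_{n,s}\subseteq\{0,1\}^s$, for $n,s\in\mathbb N$, satisfy $\mu(U_{n,s})\le q$ and, as clopen sets, $U_{n,s}\subseteq U_{n,s+1}$. Write $U_n=\bigcup_sU_{n,s}$.*

*One can compute, uniformly from these data, sets $V_s\subseteq\{0,1\}^s$ with $\mu(V_s)\le p$ such that every $X$ lying in almost all $U_n$ lies in almost all $V_s$.*

Here is the idea. Every point has a bank account. At stage $n$ every point pays rent $r_n$, or its whole balance if that is less. The rent is just high enough that the points with money left have measure at most $p$. A point later seen to lie in $U_n$ receives $r_n$ plus a bonus $2^{-n}$. Full rent is collected on measure at least $p$ and refunded on measure at most $q$, so the total rent is finite. A point that eventually gets every refund can therefore live on a single bonus while it waits for them.

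*Proof.* Define functions $g_s:\{0,1\}^s\to\mathbb Q$, rationals $r_s$ and sets $V_s$ by the recursion
$$g_s=\sum_{n<s}\Big[(r_n+2^{-n})\,\mathbf 1_{U_{n,s}}-\min(g_n,r_n)\Big],\tag{1}$$
$$r_s=\text{the least }r\ge0\text{ with }\mu\{g_s>r\}\le p,\qquad V_s=\{g_s>r_s\}.$$
The number $r_s$ is either $0$ or one of the finitely many values of $g_s$. So this is a primitive recursion in the data, and $\mu(V_s)\le p$ by definition.

Every $g_s$ is nonnegative. Indeed $g_0=0$, and since $U_{n,s}$ grows with $s$, formula (1) gives $g_{s+1}\ge g_s-\min(g_s,r_s)\ge0$.

**The total rent is bounded.** If $r_n>0$, then $\mu\{g_n\ge r_n\}>p$ by the minimality of $r_n$. Hence $\int\min(g_n,r_n)\ge p\,r_n$ for every $n$. Integrating (1) gives
$$0\le\int g_s\le\sum_{n<s}\big[q(r_n+2^{-n})-p\,r_n\big].$$
Therefore, for every $s$,
$$\sum_{n<s}r_n\le\frac{2q}{p-q}.\tag{2}$$
It follows that for every $N$ there is a $t\ge N$ such that
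$$\sum_{t<n\le s}r_n<2^{-N}\quad\text{for all }s>t.\tag{3}$$
Otherwise, $\Sigma^0_1$ induction on $k$ would give $(\exists t\ge N)\ \sum_{n\le t}r_n\ge k2^{-N}$ for every $k$, contradicting (2).

**The sets $V_s$ cover.** Suppose that $X\in U_n$ for all $n\ge N$, and take $t\ge N$ as in (3). By $\Sigma^0_1$ bounding, for almost all $s>t$ we have $X\in U_{n,s}$ whenever $N\le n\le t$. For such an $s$, evaluate (1) at $X$:

- the terms with $n<N$ sum to at least $g_N(X)\ge0$;
- each term with $N\le n\le t$ is at least $2^{-n}$;
- each term with $t<n<s$ is at least $-r_n$.

Hence
$$g_s(X)-r_s\ \ge\ 2^{-N}-\sum_{t<n\le s}r_n\ >\ 0,$$
that is, $X\in V_s$. ∎

## 4. Proof of Theorem 1

We work in $\mathsf{RCA}_0$ and show that $X$ is eventually $C^Z$-compressible if and only if some $\Sigma^{0,Z}_2$-test captures $X$.

### From compression to a test

Suppose that $X$ is eventually $C^Z$-compressible. For $n\le s$, let $U^b_{n,s}$ be the set of $\sigma\in\{0,1\}^s$ such that $\sigma{\upharpoonright}n$ has a description of length less than $n-b$ that halts within $s$ steps with oracle $Z$. For $n>s$, let $U^b_{n,s}$ be empty.

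There are fewer than $2^{n-b}$ descriptions of length less than $n-b$, so $\mu(U^b_{n,s})\le2^{-b}$. For each $b$, the hypothesis says that $X\in\bigcup_sU^b_{n,s}$ for almost all $n$.

Apply Lemma 2, uniformly in $b$, to the sets $U^{b+1}_{n,s}$ with $q=2^{-b-1}$ and $p=2^{-b}$. We obtain a $Z$-computable family of sets $V^b_s\subseteq\{0,1\}^s$ such that, for every $b$,
$$\mu(V^b_s)\le2^{-b}\ \text{ for all }s,\qquad X{\upharpoonright}s\in V^b_s\ \text{ for almost all }s.\tag{4}$$
Define
$$T_{b,i}=\{\sigma:\ \sigma{\upharpoonright}s\in V^b_s\text{ whenever }i\le s\le|\sigma|\}.\tag{5}$$
These trees are uniformly $Z$-computable and increase with $i$. Thus $\bigcup_{j\le i}T^i_{b,j}=T^i_{b,i}=V^b_i$, which has measure at most $2^{-b}$. So the trees form a $\Sigma^{0,Z}_2$-test, and by (4) it captures $X$.

### From a test to compression

Suppose that the test $(T_{b,i})$ captures $X$. Replacing $T_{b,i}$ by $\bigcup_{j\le i}T_{b,j}$, we may assume that the trees increase with $i$.

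Let $A_{b,n}$ be the union of those sets $T^n_{b,i}$, with $i\le n$, that have measure at most $2^{-b}$. These sets are nested, so $|A_{b,n}|\le2^{n-b}$.

Fix $b$, and choose $i$ such that $X$ is a path through $T_{b,i}$. Some level of $T_{b,i}$ has measure at most $2^{-b}$. Since $T_{b,i}$ is a tree, the same holds for every later level. Hence $X{\upharpoonright}n\in A_{b,n}$ for almost all $n$.

Define a machine $M$ with oracle $Z$ as follows. On input $0^b1\tau$, it sets $n=|\tau|+2b$, reads $\tau$ as a binary number $k$, and outputs element number $k$ of $A_{2b,n}$ if there is one. Elements are numbered lexicographically from $0$.

For $n\ge2b$, every element of $A_{2b,n}$ has an $M$-description of length $(b+1)+(n-2b)$. So there is a constant $c$ such that, for every $b$,
$$C^Z(X{\upharpoonright}n)\le n-b+1+c\quad\text{for almost all }n.$$
Since $c$ does not depend on $b$, the set $X$ is eventually $C^Z$-compressible. ∎

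## 5. Two by-products

Nothing in this section is needed for Theorem 1.

### The earlier covering theorems

Every uniform sequence of open sets of measure at most $q$ can be presented as in Lemma 2. Applying (5) to the resulting sets $V_s$ gives, uniformly and in $\mathsf{RCA}_0$, a $\Sigma^0_2$ set of measure at most $p$ that contains $\liminf_nU_n$. This is the covering lemma of Nies and Shafer [7, Lemma 4.6].

Conidis's theorem also follows, arguing now in ordinary mathematics. Let $W$ be the union of the sets $U_N\cap\dots\cap U_t$ over all pairs $N\le t$ that satisfy (3). Condition (3) is $\Pi^0_1$, so $W$ is $\emptyset'$-effectively open. The proof of Lemma 2 shows that
$$\liminf_nU_n\subseteq W\subseteq\liminf_sV_s,$$
and so $\mu(W)\le p$.

### Removing $\Sigma^0_1$ induction

The system $\mathsf{RCA}_0^*$ of Simpson and Smith [10] is obtained from $\mathsf{RCA}_0$ by adding exponentiation and weakening $\Sigma^0_1$ induction to $\Sigma^0_0$ induction. It proves $\Delta^0_1$ induction, $\Sigma^0_1$ bounding, and closure of the functions under bounded primitive recursion [10].

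**Theorem 3.** *The equivalence in Theorem 1 is provable in $\mathsf{RCA}_0^*$.*

*Proof.* Apart from two places, the proof above uses only finite counting, $\Delta^0_1$ comprehension and induction, and $\Sigma^0_1$ bounding. The two places are recursion (1) and the existence of $t$ in (3).

The recursion is bounded. The number $r_s$ and the values of $g_s$ are nonnegative integer multiples of $2^{-s}$, and inductively
$$r_s\le\max g_s\le\sum_{n<s}(r_n+1)\le2^s-1.$$
So the code of the first $s$ stages is bounded by a fixed iterated exponential in $s$. The construction and the estimate (2) are therefore available in $\mathsf{RCA}_0^*$.

Now let $X$ be eventually $C^Z$-compressible. It suffices to find a $Z$-computable family satisfying (4). Consider the sequences $(r_n)$ produced in Section 4, one for each $b$. If for each of them and every $N$ there is a $t\ge N$ satisfying (3), then the earlier proof applies unchanged.

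Otherwise, fix one such sequence and an $N$ for which no $t\ge N$ satisfies (3). Put $R_s=\sum_{n<s}r_n$. Since $p=2q$, estimate (2) gives $R_s\le2$. Let
$$I=\{n:\ \lfloor2^NR_{n+1}\rfloor>\lfloor2^NR_n\rfloor\}.$$
This set is $Z$-computable. It is unbounded, because (3) fails for every $t\ge N$. Yet for every $s$ it has at most $\lfloor 2^NR_s\rfloor\le2^{N+1}$ elements below $s$. (Without $\Sigma^0_1$ induction these two properties are compatible.)

For all $b$ and $s$, now define
$$V^b_s=\bigcup_{n\in I,\ n<s}U^{\,b+N+1}_{n,s}.$$
Then $\mu(V^b_s)\le2^{N+1}\cdot2^{-b-N-1}=2^{-b}$. Since $I$ is unbounded, for each $b$ there is an $n\in I$ with $C^Z(X{\upharpoonright}n)<n-(b+N+1)$. Hence $X{\upharpoonright}s\in V^b_s$ for almost all $s$. So (4) holds, and (5) gives a test that captures $X$. ∎

## References

1. J. Avigad, E. T. Dean and J. Rute, Algorithmic randomness, reverse mathematics, and the dominated convergence theorem, *Ann. Pure Appl. Logic* 163 (2012), 1854–1864.
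2. B. Bauwens, Prefix and plain Kolmogorov complexity characterizations of 2-randomness: simple proofs, *Arch. Math. Logic* 54 (2015), 615–629. Section numbers refer to arXiv:1310.5230.
3. L. Bienvenu, An. Muchnik, A. Shen and N. Vereshchagin, Limit complexities revisited, *Theory Comput. Syst.* 47 (2010), 720–736.
4. L. Bienvenu, An. Muchnik, A. Shen and N. Vereshchagin, Limit complexities revisited [once more], arXiv:1204.0201 (2012).
5. C. J. Conidis, Effectively approximating measurable sets by open sets, *Theoret. Comput. Sci.* 428 (2012), 36–46.
6. J. S. Miller, Every 2-random real is Kolmogorov random, *J. Symb. Log.* 69 (2004), 907–913.
7. A. Nies and P. Shafer, Randomness notions and reverse mathematics, *J. Symb. Log.* 85 (2020), 271–299. Statement numbers refer to arXiv:1808.02746.
8. A. Nies, F. Stephan and S. A. Terwijn, Randomness, relativization and Turing degrees, *J. Symb. Log.* 70 (2005), 515–535.
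9. S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
10. S. G. Simpson and R. L. Smith, Factorization of polynomials and $\Sigma^0_1$ induction, *Ann. Pure Appl. Logic* 31 (1986), 289–306.
11. N. E. Young, On-line file caching, *Algorithmica* 33 (2002), 371–383.
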